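\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{{\mathcal B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Ff}{{\bf F}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\Lie}{{\rm Lie}\,}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\disc}{{\rm disc}}

\begin{document}
\title{Galois fixed points in buildings\\ in the wildly ramified case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
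We measure the failure of Galois descent for Bruhat-Tits buildings along wildly ramified extensions. Suppose that the group is split and that the residue characteristic $p$ is at least the Coxeter number. For every finite Galois extension, we determine all positions which a fixed point can have relative to the building of the base field. For smaller good $p$, we bound the largest distance between a fixed point and this building from above and below, in terms of the restricted nullcone. The two bounds agree when $p^2$ does not divide the ramification index.
\medskip

\noindent{\sl 2020 Mathematics Subject Classification:} Primary 20E42, 20G25; Secondary 11S15, 17B08.
\end{abstract}

\section{Introduction}

Galois descent is the basic tool of Bruhat-Tits theory, and it has been known since the 1970s that wild ramification destroys it. Let $G$ be a semisimple group over a complete discretely valued field $K$, and let $L/K$ be a finite Galois extension with group $\Gamma$. The buildings of $G$ over these two fields are related by an inclusion
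$$
\B(K)\subset \B(L)^\Gamma\ .
$$
Points of the right hand side arise whenever an object over $K$ acquires a canonical integral model over $L$. The position of such a point relative to $\B(K)$ records how much of this model is lost when one returns to $K$.

The inclusion is an equality when $L/K$ is unramified, by Bruhat and Tits [BT2], and when $L/K$ is tamely ramified, by Rousseau ([R1], 5.1.1; see also Prasad [P]). In the wild case there are extra fixed points, the ``barbs'' of the building, comp.\ [T], 2.6.1. R\'emy, Thuillier and Werner [RTW] explain their presence by means of Berkovich geometry. Rousseau ([R1], \S 5.2) bounded their length in terms of the wildness of $L/K$. There remains the problem of finding their actual size and shape. For ${\rm SL}_2$ the answer can be read off from the tree, but we know of no exact result in higher rank. In this paper we solve the problem for split groups when the residue characteristic is at least the Coxeter number. We also find the exact length at all good primes when the wild inertia group has prime order.

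Let us state the results. We assume that the residue field $k$ of $K$ is perfect of characteristic $p>0$; the characteristic of $K$ is arbitrary. Let $v$ be the valuation. We attach two numbers to $L/K$. The first is the best constant in the lemma of Ax [A] for this extension,
\begin{equation}\label{defs}
s(L/K)=\max_{z\in L\smallsetminus K}\Big(\min_{\sigma\in\Gamma}v(\sigma z-z)-\max_{a\in K}v(z-a)\Big)\ ,
\end{equation}
with $s(K/K)=0$. It is the length of the longest barb in the tree of ${\rm SL}_2$. The second is the logarithmic different
$$
\delta(L/K)=v({\mathfrak D}_{L/K})+v(\varpi)-v(\pi)\ ,
$$
where $\varpi$ and $\pi$ are uniformizers of $L$ and $K$. Both vanish in the tame case.

Let $\fa$ be the real span of the absolute coroots of $G$, with an invariant Euclidean norm. Let $\Delta$ be a basis of the roots, and let $h$ be the largest Coxeter number of a simple factor. Two points $y,x$ of the building have a relative position $\inv(y,x)$, a dominant element of $\fa$ whose length is their distance. Denote by $\pr(x)$ the point of $\B(K)$ nearest to $x$, and put
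$$
S(G,L/K)=\{\inv(\pr(x),x)\ |\ x\in\B(L)^\Gamma\}\ ,\qquad
\ell(G,L/K)=\sup_{\lambda\in S(G,L/K)}|\lambda|\ .
$$
Thus $\ell(G,L/K)$ is the Hausdorff distance between $\B(K)$ and $\B(L)^\Gamma$. Consider the parallelepiped
$$
\Pi=\{\lambda\in\fa\ |\ 0\leq\alpha(\lambda)\leq 1\ \hbox{ for all }\alpha\in\Delta\}\ .
$$
Its longest vector is the sum $\rho^\vee$ of the fundamental coweights.

\medskip\noindent
{\bf Theorem A:} {\it Suppose that $G$ splits over a tamely ramified extension of $K$.

\smallskip
a) We have $S(G,L/K)\subset s(L/K)\cdot\Pi$.

\smallskip
b) If $G$ is split and $p\geq h$, then
$$
S(G,L/K)=s(L/K)\cdot\Pi\ ,\qquad \ell(G,L/K)=s(L/K)\cdot|\rho^\vee|\ .
$$}

No condition is imposed on $L/K$. For a finite extension $K$ of $\Q_p$, with $v(p)=1$, Le Borgne ([LB], Th\'eor\`eme 1.7) has shown that $s(L/K)\leq 1/(p-1)$ for every $L$. Equality holds as soon as $L$ contains $\pi^{1/p}$. In the situation of b), the barbs therefore reach the length $|\rho^\vee|/(p-1)$ over $K(\zeta_p,\pi^{1/p})$ and do not grow in any further extension.

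For $p<h$ the answer involves nilpotent orbits. Let $\fg$ be the Lie algebra over $\bar k$ of the adjoint group with the root system of $G$, and assume that $p$ is good. A nilpotent element $e\in\fg$ has a weighted Dynkin diagram, which we view as an element $h_e\in\fa$. Set
$$
r(G)=\max\{\,|h_e|/2\ |\ e\in\fg,\ e^{[p]}=0\,\}\ .
$$

\noindent
{\bf Theorem B:} {\it Suppose that $G$ splits over a tamely ramified extension of $K$ and that $p$ is good for $G$.

\smallskip
a) We have $\ell(G,L/K)\leq r(G)\cdot\delta(L/K)/(p-1)$.

\smallskip
b) If $G$ is split, then $\ell(G,L/K)\geq r(G)\cdot s(L/K)$.

\smallskip
c) If $G$ is split and $p^2$ does not divide the ramification index of $L/K$, then both inequalities are equalities.}

\medskip

The restricted nullcone $\{e\ |\ e^{[p]}=0\}$ has a dense orbit ([NPV]), and the maximum defining $r(G)$ is attained there. For example, take $G={\rm PGL}_n$ with the usual norm, and write $n=ap+b$ with $0\leq b<p$. The dense orbit has $a$ Jordan blocks of size $p$ and one of size $b$. Hence, for all $n$ and $p$, part c) reads
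$$
\ell({\rm PGL}_n,L/K)=s(L/K)\cdot\sqrt{\frac{a(p^3-p)+(b^3-b)}{12}}\ .
$$
In general $r(G)<|\rho^\vee|$ when $p<h$, so the hypothesis on $p$ in Theorem A b) cannot be dropped. Two cases are not settled here. When $p<h$ and $p^2$ divides the ramification index we only obtain the bounds above, and at bad primes we only obtain Theorem A a).

The proofs take place in the tangent cone of $\B(L)$ at the point $\pr(x)$. For Theorem A a) we show that, if a simple root is too large on the direction of $x$, then the corresponding vertex of this direction is tangent to $\B(K)$. Similar gap arguments are familiar for Frobenius pull-backs of vector bundles, where the extremal objects are opers, comp.\ Joshi-Pauly [JP]. Our extremal fixed points come from exponentials of nilpotent elements, and the optimal cocharacters of Kempf [K] and Rousseau [R2] allow us to locate their projections. For Theorem B a), the main observation is that an automorphism of order $p$ of $L$ acts to first order through an element $H\in\fg$ with $H^{[p]}=H$. A maximum principle then degenerates $H$ into the restricted nullcone. The last section gives an application to discriminants of hypersurfaces.

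\section{General notations}\label{notations}

We keep the notation of the introduction. By a {\it tame extension} of $K$ we mean the completion of a tamely ramified algebraic extension with finite ramification index. The valuation $v$ is extended to all fields that occur, without renormalization. The inclusions between the buildings over these fields are then isometric, and $\inv$ is computed over a splitting field of $G$. The building depends only on the adjoint group.

The building $\B(L)$ is a complete CAT(0) space and $\B(K)$ is a closed convex subset. We will use the following criterion ([BH], II.2): a point $y\in\B(K)$ other than $x$ equals $\pr(x)$ if and only if every segment of $\B(K)$ starting at $y$ makes an angle $\geq\pi/2$ with $[y,x]$.

Suppose that $G$ is split. We regard it as a Chevalley group over $\Z$, with maximal torus $T$, roots $\Phi$ and root homomorphisms $u_\alpha$. We identify the apartment of $T$ with $\fa=X_*(T)\otimes\R$, so that $u_\alpha(c)$ fixes $y\in\fa$ if and only if $v(c)+\alpha(y)\geq 0$. The group $\Gamma$ fixes $\fa$ pointwise.

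Let $V$ be a representation of $G$ on a free $\Z$-module, with a finite basis of vectors $e_i$ of weights $\chi_i$. For $y\in\fa$ put
$$
v_y\Big(\sum z_ie_i\Big)=\min_i\big(v(z_i)+\chi_i(y)\big)\ .
$$
An element $g\in G(L)$ which fixes $y$ preserves $v_y$. Its matrix therefore satisfies
\begin{equation}\label{matrix}
v(g_{ij})\geq(\chi_j-\chi_i)(y)\ .
\end{equation}

For a connected reductive group $M$ over $\bar k$ with maximal torus $T$, we denote by $\V(M)$ its vectorial building. Its points are written $g\lambda$, with $g\in M(\bar k)$ and $\lambda\in\fa$. The stabilizer of $\lambda$ is the parabolic subgroup $P_\lambda$ whose roots are the $\alpha$ with $\alpha(\lambda)\geq0$. The scalar product $(\xi,\eta)$ of two points is computed in any apartment containing both. For $\xi=g\lambda\in\V(G_{\bar k})$ and $a\in\R$ we set
$$
\fg_{\xi\geq a}=\Ad(g)\bigoplus_{\alpha\in\Phi\cup\{0\},\ \alpha(\lambda)\geq a}\fg_\alpha\ .
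$$

\part{}

\section{Reduction to totally wild extensions}\label{fields}

For $z\in L$ put $m(z)=\min_\sigma v(\sigma z-z)$ and $q(z)=\max_{a\in K}v(z-a)$. These are two additive norms on the quotient of the $K$-vector space $L$ by $K$, and $m\geq q$. Their difference is bounded and takes values in a discrete group. Hence the maximum in (\ref{defs}) exists.

\begin{lemma}\label{slemma}
a) Let $K'/K$ be tame and let $L'=LK'$. Then $s(L'/K')=s(L/K)$ and $\delta(L'/K')=\delta(L/K)$.

b) Suppose that $s=s(L/K)>0$. There is $z\in L^\times$ such that $v(\sigma z-z)\geq v(z)+s$ for all $\sigma\in\Gamma$, and such that the order of $v(z)$ modulo $v(K^\times)$ is divisible by $p$.

c) Suppose that $L/K$ is totally ramified of degree $p$. Let $\sigma$ generate $\Gamma$ and put $b=\sigma\varpi/\varpi-1$. If $v(z)=n\,v(\varpi)$, then
$$
\sigma z/z-1\equiv nb \pmod{b\varpi}\ .
$$
Moreover, $s(L/K)=v(b)=\delta(L/K)/(p-1)$.
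\end{lemma}

\begin{proof}
a) The invariant $\delta$ is additive in towers, is zero for finite tame extensions, and is unchanged by unramified base change and completion. This gives the second equality.

The norms $m$ and $q$ have a common orthogonal basis, so the maximum of $m-q$ does not change when we extend scalars to $K'$. Extension of scalars for norms commutes with passing to subspaces and quotients. The extended norms are therefore given by the same formulas, applied to the tensor product norm on $L\otimes_KK'$. Since $K'/K$ is tame, the graded ring $\gr K'$ is a union of \'etale extensions of $\gr K$. Hence $\gr L\otimes_{\gr K}\gr K'$ is reduced. It follows that the tensor product norm is power-multiplicative, so it is the minimum of the valuations of the factors of $L\otimes_KK'$.

Now identify $L\otimes_KK'$ with the set of maps $f:\Gamma\to L'$ which are equivariant for $\Gamma'=\Gal(L'/K')$. Let $m',q'$ be the norms attached to $L'/K'$. Then
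$$
m(f)=\min_{\sigma,\tau}v(f(\sigma)-f(\tau))\leq m'(f(1))\ ,\qquad q(f)=\min\big(m(f),q'(f(1))\big)\ .
$$
The inequality is an equality if $f$ is constant on a set of representatives of $\Gamma'\backslash\Gamma$ containing $1$. This proves a).

b) Choose $z$ with $m(z)-q(z)=s$. After subtracting an element of $K$, we have $q(z)=v(z)$. Suppose that the order of $v(z)$ is prime to $p$. Let $L_0$ be the maximal tame subextension of $L$. Since $L/L_0$ is totally ramified of $p$-power degree, there is $z_0\in L_0$ with $v(z-z_0)>v(z)$. Then $v(\sigma z_0-z_0)>v(z)$ for all $\sigma$. Choose $c\in\OO_{L_0}$ of trace $1$. The element $a={\rm Tr}_{L_0/K}(cz_0)$ satisfies $v(z-a)>v(z)$, a contradiction.

c) Write $z=\varpi^nu$ with $u$ a unit. Since $\OO_L=\OO_K[\varpi]$, we have $\sigma u\equiv u$ modulo $b\varpi$. Since $b\in\varpi\OO_L$, we have $(1+b)^n\equiv1+nb$ modulo $b\varpi$. This gives the congruence. Now $q(z)=v(z)$ holds exactly when $p\nmid n$, and $v(b)$ does not depend on $\sigma$. Hence $s(L/K)=v(b)$. Finally, $v({\mathfrak D}_{L/K})=(p-1)v(b\varpi)$.
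\end{proof}

Let $K_1/K$ be a finite tame Galois extension which splits $G$ and contains the maximal tame subextension of $L$. Let $K'$ be the completion of $K_1^{\rm ur}$, and let $L'=LK'$. Then $K'$ has algebraically closed residue field, and $\Gal(L'/K')$ is the wild inertia subgroup of $\Gamma$.

\begin{prop}\label{reduction}
We have $S(G,L/K)\subset S(G,L'/K')$.
\end{prop}

\begin{proof}
Let $x\in\B(L)^\Gamma$. The group $\Gal(LK_1^{\rm ur}/K)$ acts on $\B(L')$, fixes $x$ and preserves $\B(K')$. It therefore fixes the point of $\B(K')$ nearest to $x$. By unramified and tame descent ([BT2], \S 5; [R1], 5.1.1; [P]), this point lies in $\B(K)$. Hence it equals $\pr(x)$.
\end{proof}

\section{The tangent cone at a point of $\B(K)$}\label{tangent}

In this section $G$ is split and adjoint, $k$ is algebraically closed, and $v$ is scaled so that $v(\varpi)=1$. Fix $y\in\fa$.

For $z\in L$ and $r\in\R$ with $v(z)\geq r$, let $[z]_r\in k$ be the residue of $z\varpi^{-r}$ if $r\in\Z$, and $0$ otherwise. The matrices which satisfy (\ref{matrix}) form a ring $R_y$, and
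\begin{equation}\label{bar}
g\longmapsto\bar g=\big([g_{ij}]_{(\chi_j-\chi_i)(y)}\big)_{i,j}
\end{equation}
is a ring homomorphism $R_y\to{\rm End}(V\otimes k)$.

For $E=K$ or $L$, let $G(E)_y$ be the parahoric subgroup of $y$. It is generated by $T(\OO_E)$ and the $u_\alpha(c)$ with $c\in E$ and $v(c)+\alpha(y)\geq0$. Every point of $\B(E)$ has the form $g(y+\lambda)$ with $g\in G(E)_y$ and $\lambda\in\fa$ ([BT1], 7.4). The map (\ref{bar}) is the usual reduction on $T(\OO_L)$, and it sends $u_\alpha(c)$ to $u_\alpha([c]_{-\alpha(y)})$. It thus comes from a homomorphism $G(L)_y\to G(k)$ which does not depend on $V$.

The images of $G(L)_y$ and $G(K)_y$ are the connected reductive subgroups $M_L\supset M_K$ of $G_k$ which contain $T$ and have the roots
$$
\Phi_L=\{\alpha\in\Phi\ |\ \alpha(y)\in\Z\}\ ,\qquad \Phi_K=\{\alpha\in\Phi\ |\ \alpha(y)\in v(K^\times)\}\ .
$$
These are the reductive quotients of the two parahoric subgroups. By the description of the building near a point ([T], 3.5.4), the tangent cones of $\B(K)$ and $\B(L)$ at $y$ are
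$$
\V(M_K)\subset\V(M_L)\ ,
$$
and the segment from $y$ to $x=g(y+\lambda)$ has tangent vector $\bar g\lambda$. Both cones embed isometrically in $\V(G_k)$. The criterion of \S\ref{notations} becomes
\begin{equation}\label{criterion}
y=\pr(x)\quad\Longleftrightarrow\quad(\bar g\lambda,\eta)\leq0\ \hbox{ for all }\eta\in\V(M_K)\ .
\end{equation}
Note also that $x$ is fixed by $\Gamma$ if and only if all the elements
$$
c_\sigma=g^{-1}\sigma(g)\in G(L)_y
$$
fix $y+\lambda$.

\section{The bound for the simple roots}\label{gap}

We now prove Theorem A a). By Lemma \ref{slemma} a) and Proposition \ref{reduction}, we may work in the situation of \S\ref{tangent}. Let $x\in\B(L)^\Gamma$. After translating by $G(K)$, we may assume that $y=\pr(x)$ lies in $\fa$. Write $x=g(y+\lambda)$ with $g\in G(L)_y$, and choose the basis $\Delta$ so that $\lambda$ is dominant.

\begin{prop}\label{rational}
Let $\alpha\in\Delta$, with fundamental coweight $\omega$. If $\alpha(\lambda)>s(L/K)$, then $\bar g\omega\in\V(M_K)$.
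\end{prop}

This implies Theorem A a). Indeed, fundamental coweights have non-negative scalar products. For such an $\alpha$ we would therefore get $(\bar g\lambda,\bar g\omega)=(\lambda,\omega)>0$, contrary to (\ref{criterion}).

\begin{proof}
By the Bruhat decomposition of $M_L$, we can write $\bar g\omega=u\cdot n\omega$. Here $n$ is in the Weyl group of $M_L$, and $u$ is a product, in any prescribed order, of elements $u_\beta(a_\beta)$ with $\beta\in\Phi_L$ positive and $\beta(n\omega)<0$. We put the roots of $\Phi_K$ first. The product of these first factors lifts to $G(K)_y$. After translating $x$ and $g$ by the inverse of a lift, we may assume that $u$ involves only roots outside $\Phi_K$. It is then enough to show that $u=1$.

Suppose that $u\neq1$, and choose $\beta$ of minimal height with $a_\beta\neq0$. Let $\chi$ be a positive multiple of the fundamental weight of $\alpha$ which lies in the root lattice. Let $V$ be the Weyl module of highest weight $\chi$, and let $e_0$ and $e_i$ be the basis vectors of weights $\chi$ and $n\chi$. The vector $\bar ge_0$ is a non-zero multiple of $ue_i$. The component of $ue_i$ of weight $n\chi$ is $e_i$. By the choice of $\beta$, its component of weight $n\chi+\beta$ is $a_\beta X_\beta e_i$, where $X_\beta$ is the root vector. This is not zero in $V\otimes k$, because $\beta(n\omega)<0$ and $G/P_\omega$ is embedded in the space of lines of $V\otimes k$ as a closed subscheme ([J1], II.8.5).

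Put $w=ge_0=\sum w_le_l$. We have found an index $j$ with $\chi_j=n\chi+\beta$ such that
\begin{equation}\label{dominant}
v(w_i)+\chi_i(y)=v(w_j)+\chi_j(y)=v_y(w)\ .
\end{equation}
The element $z=w_j/w_i$ therefore has valuation $-\beta(y)\notin v(K^\times)$. In particular, $q(z)=v(z)$.

On the other hand, every weight $\chi_l\neq\chi$ of $V$ is of the form $\chi-\alpha-\gamma$, where $\gamma$ is a sum of simple roots, possibly empty. Hence $(\chi-\chi_l)(\lambda)\geq\alpha(\lambda)$. Apply (\ref{matrix}) to $c_\sigma$ at the point $y+\lambda$. If $t_\sigma$ denotes the coefficient of $e_0$ in $c_\sigma e_0$, we obtain
$$
v_y(c_\sigma e_0-t_\sigma e_0)\geq v_y(e_0)+\alpha(\lambda)\ .
$$
Since $c_\sigma$ preserves $v_y$, the element $t_\sigma$ is a unit. Applying $g$ gives
$$
v_y(\sigma w-t_\sigma w)\geq v_y(w)+\alpha(\lambda)\ .
$$
By (\ref{dominant}), both $\sigma w_i/w_i$ and $\sigma w_j/w_j$ differ from $t_\sigma$ by elements of valuation at least $\alpha(\lambda)$. Hence $v(\sigma z-z)\geq v(z)+\alpha(\lambda)$ for all $\sigma$. This gives $\alpha(\lambda)\leq m(z)-q(z)\leq s(L/K)$, a contradiction.
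\end{proof}

\part{}

\section{Nilpotent elements}\label{nilpotent}

In this section and the next two, $G$ is split and adjoint and $p$ is good. We collect the known results that we need. Some of them are stated in the literature for ${\rm GL}_n$ and for simply connected groups. They carry over to $G$, because the map to the adjoint group induces a bijection of nilpotent cones ([J2], 2.7).

\smallskip

(N1) ([K], [R2]) Let $e\in\fg$ be nilpotent. Among the $\xi\in\V(G_{\bar k})$ with $e\in\fg_{\xi\geq1}$ there is a unique one of minimal length. We denote it by $\nu_e$. By uniqueness, it is fixed by every element of $G(\bar k)$ which preserves the line $\bar ke$.

\smallskip

(N2) (Bala-Carter, Pommerening, Premet; see [Pr], \S 2) Every nilpotent orbit arises as follows. There is a standard Levi subgroup $M$ and a distinguished parabolic subgroup of $M$. The latter is defined by an element $\nu$ in the span of the coroots of $M$ which takes the values $0$ and $1$ on the simple roots of $M$. The centralizer of $\nu$ in $M$ has a dense orbit on
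$$
{\mathfrak m}_1=\bigoplus_{\alpha\in\Phi_M,\ \alpha(\nu)=1}\fg_\alpha\ ,
$$
and this dense orbit lies in the given nilpotent orbit. For $e$ in it we have $\nu_e=\nu$, and $2\nu$ is conjugate to $h_e$. In particular,
$$
r(G)=\max\{\,|\nu_e|\ |\ e^{[p]}=0\,\}\ .
$$

(N3) ([Te], [M]) In the situation of (N2), we have $e^{[p]}=0$ if and only if $\alpha(\nu)\leq p-1$ for all $\alpha\in\Phi_M$.

\smallskip

(N4) ([Ser], 2.2; [Sei], \S 5) Under the condition of (N3), the exponential map of the unipotent radical of this parabolic subgroup of $M$ is defined over $\Z_{(p)}$.

\smallskip

The regular orbit corresponds to $M=G$ and $\nu=\rho^\vee$. It satisfies the condition of (N3) exactly when $p\geq h$. Every prime $p\geq h$ is good.

\section{Construction of fixed points}\label{construction}

Fix a nilpotent orbit in the restricted nullcone, with data $M$ and $\nu$ as in (N2). Put $s=s(L/K)$.

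\begin{prop}\label{exist}
Let $\lambda=s\nu$, or else let the orbit be regular and $\lambda\in s\Pi$. Then there is a point $x\in\B(L)^\Gamma$ for which $\inv(\pr(x),x)$ is the dominant conjugate of $-\lambda$.
\end{prop}

\begin{proof}
We may assume that $s>0$ and $\nu\neq0$. By Lang's theorem, the dense orbit in ${\mathfrak m}_1$ has a point over $\Ff_p$. Lift it to an integral point $e$ of ${\mathfrak m}_1$; we write $e$ also for its reduction. By (N4), $u(t)=\exp(te)$ is a homomorphism ${\bf G}_a\to G$ over $\Z_{(p)}$, with derivative $e$. By homogeneity it has the form
\begin{equation}\label{exp}
u(t)=\prod_{\alpha\in\Phi_M,\ \alpha(\nu)>0}u_\alpha\big(a_\alpha t^{\alpha(\nu)}\big)\ ,\qquad a_\alpha\in\Z_{(p)}\ .
\end{equation}
Since $G$ is adjoint, there is a cocharacter $\nu'\in X_*(T)$ which agrees with $\nu$ on $\Phi_M$. Take $z$ as in Lemma \ref{slemma} b), and set
$$
y=-v(z)\,\nu'\ ,\qquad x=u(z)\cdot(y-\lambda)\ .
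$$
By (\ref{exp}), $u(z)$ lies in the parahoric subgroup of $y$. We have $u(z)^{-1}\sigma(u(z))=u(\sigma z-z)$. For each root $\alpha$ occurring in (\ref{exp}),
$$
\alpha(\nu)\,v(\sigma z-z)+\alpha(y-\lambda)\geq s\,\alpha(\nu)-\alpha(\lambda)\geq0\ .
$$
Hence $u(\sigma z-z)$ fixes $y-\lambda$, and $x$ is fixed by $\Gamma$.

It remains to prove that $y=\pr(x)$. For this we may replace $K$ and $L$ by the completions of their maximal unramified extensions, and use (\ref{criterion}). The reduction of $u(z)$ is $\bar u=u(\bar z)$, where $\bar z=[z]_{v(z)}\neq0$. Let $H=d\nu'(1)\in\Lie T$. Differentiating the identity
$$
u(\bar z)^{-1}\,\nu'(t)\,u(\bar z)=u((t-1)\bar z)\,\nu'(t)
$$
at $t=1$ gives
\begin{equation}\label{conj}
\Ad(\bar u)^{-1}H=H+\bar ze\ .
\end{equation}
If $\alpha\in\Phi_K$, then $\alpha(\nu')v(z)\in v(K^\times)$, so $p$ divides $\alpha(\nu')$ by the choice of $z$. Therefore $M_K$ centralizes $H$. It follows that $H\in\fg_{\eta\geq0}$ for every $\eta\in\V(M_K)$.

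Fix such an $\eta$. By the Bruhat decomposition of $G$, we can write $\bar u^{-1}\eta=g\mu$ with $g\in P_{-\nu}$ and $\mu\in\fa$. In both cases of the proposition $g$ fixes $-\lambda$. Hence
$$
(\bar u(-\lambda),\eta)=-(\lambda,\mu)\ ,
$$
and we have to show that $(\lambda,\mu)\geq0$. By (\ref{conj}), the element $\Ad(g)^{-1}(H+\bar ze)$ lies in $\fg_{\mu\geq0}$. This subspace is $T$-stable, so it also contains the component of $\nu$-weight $1$ of this element. That component is $\bar ze'$ with $e'=\Ad(g_0)^{-1}e$, where $g_0$ is the image of $g$ in the centralizer of $\nu$. Thus $e'$ has $\nu$-weight $1$ and lies in $\fg_{\mu\geq0}$.

It follows that $e'\in\fg_{\nu+\epsilon\mu\geq1}$ for all $\epsilon>0$. By (N1) and (N2) we get $|\nu+\epsilon\mu|\geq|\nu|$, and so $(\nu,\mu)\geq0$. This settles the case $\lambda=s\nu$. If the orbit is regular, then $g_0\in T$, and $e'$ has a non-zero component in every simple root space. Hence $\mu$ is dominant, and $(\lambda,\mu)\geq0$ for every dominant $\lambda$.
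\end{proof}

The first case of the proposition gives Theorem B b). Since $\Pi$ is stable under the opposition involution, the second case and Theorem A a) give Theorem A b).

\section{Extensions of degree $p$}\label{degreep}

We return to the notation of \S\ref{tangent}. Because $p$ is good and $\Phi_L$ is a closed subsystem, the group $\Z\Phi/\Z\Phi_L$ has no $p$-torsion ([SS], I.4). Also, $\Phi\cap\Z\Phi_L=\Phi_L$. It follows that $M_L$ is the identity component of the centralizer in $G_k$ of the group $Z(M_L)(k)$.

The following is the maximum principle mentioned in the introduction.

\begin{prop}\label{maximum}
Let $H\in\Lie M_L$ satisfy $H^{[p]}=H$. For $a\geq0$ put
$$
C_a=\{\xi\in\V(M_L)\ |\ H\in\fg_{\xi\geq-a}\}\ .
$$
Then every point of $C_a$ is at distance at most $a\cdot r(G)$ from $C_0$.
\end{prop}

\begin{proof}
We may assume that $a>0$. The set $C_0$ is a union of closed facets, and it meets each apartment in a convex cone. The distance $f$ to $C_0$ is therefore convex, positively homogeneous and $1$-Lipschitz.

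We first show that $f$ has a maximum on $C_a$. Identify each closed chamber of $\V(M_L)$ with the dominant chamber of $M_L$ in $\fa$. Its intersection with $C_a$ is then one of finitely many polyhedra. The restriction of $f$ is one of finitely many functions: it is the minimum of the distances to certain facets of $\fa$, because a chamber and a facet always lie in a common apartment. Each of the polyhedra is the sum of a compact subset and of its recession cone. This cone lies in $C_0$, and $f$ is sublinear on the chamber. Hence the maximum of $f$ on the compact subset is also its maximum on the polyhedron. The claim follows.

After conjugating $H$ under $M_L$, we may assume that the maximum is attained at a point $\lambda\in\fa$. Let $e$ be the component of $H$ of $\lambda$-weight $-a$. In a faithful representation we have $H^p=H$, and $H$ has no components of weight less than $-a$. Comparing the components of weight $-pa$, we find that $e^{[p]}=0$.

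We claim that, after a further conjugation which centralizes $\lambda$, we have $\nu_e\in\fa$. This is clear if $e=0$, since then $\nu_e=0$. Otherwise, let $A$ be the smallest subtorus of $T$ with $\lambda\in X_*(A)\otimes\R$. Two roots which agree on $\lambda$ agree on $A$. Hence the smooth diagonalizable group $D$ generated by $A$ and $Z(M_L)(k)$ preserves the line $ke$. By (N1), $D$ lies in the parabolic subgroup which fixes $\nu_e$. Being linearly reductive, it lies in a Levi factor of this subgroup ([J2], 11.24). The point $\nu_e$ is represented by a real cocharacter of the central torus of this Levi factor. This torus lies in the identity component of the centralizer of $D$, which is $Z_{M_L}(A)$. It can therefore be conjugated into $T$ by $Z_{M_L}(A)$, which proves the claim.

Now consider
$$
\lambda_\epsilon=(1+\epsilon)\lambda+\epsilon a\,\nu_e\ \in\fa\ .
$$
If the weight $\alpha$ occurs in $e$, then $\alpha(\lambda_\epsilon)\geq-(1+\epsilon)a+\epsilon a=-a$. The other weights occurring in $H$ satisfy $\alpha(\lambda)>-a$. Hence $\lambda_\epsilon\in C_a$ for small $\epsilon>0$, and
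$$
f(\lambda)\geq f(\lambda_\epsilon)\geq(1+\epsilon)f(\lambda)-\epsilon a\,|\nu_e|\ .
$$
We conclude that $f(\lambda)\leq a|\nu_e|\leq a\cdot r(G)$.
\end{proof}

\begin{thm}\label{cyclic}
Suppose that $k$ is algebraically closed and that $[L:K]=p$. Then $\ell(G,L/K)\leq r(G)\cdot s(L/K)$.
\end{thm}

\begin{proof}
Let $\sigma$ and $b$ be as in Lemma \ref{slemma} c), and put $s=s(L/K)=v(b)$. Let $x\in\B(L)^\Gamma$. As before, we may assume that $y=\pr(x)\in\fa$, and write $x=g(y+\lambda)$ with $g\in G(L)_y$.

Since $\Z\Phi/\Z\Phi_L$ has no $p$-torsion, the homomorphism $\Z\Phi_L\to\Ff_p$ given by $\chi\mapsto\chi(y)\bmod p$ extends to $\Z\Phi=X^*(T)$. An extension is an element $H\in\Lie T$ with $H^{[p]}=H$. We apply Proposition \ref{maximum} to this $H$.

Let us first show that $C_0\subset\V(M_K)$. We have $v(K^\times)=p\Z$, so $\Phi_K$ consists of the $\alpha\in\Phi_L$ with $d\alpha(H)=0$. Hence $M_K$ is the identity component of the centralizer of $H$ in $M_L$ ([B], 13.19). If $\eta\in C_0$, then the semisimple element $H$ lies in the Lie algebra of the stabilizer of $\eta$ in $M_L$. It is therefore tangent to a maximal torus of this stabilizer ([B], 11.8). This torus lies in $M_K$, and its apartment contains $\eta$. Thus $\eta\in\V(M_K)$.

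Next we show that $\bar g\lambda\in C_s$. We work in a faithful representation $V$. By Lemma \ref{slemma} c), if $v(z)\geq r$, then $v((\sigma z-z)/b)\geq r$, and for $r\in\Z$ we have
$$
[(\sigma z-z)/b]_r=r\cdot[z]_r\ .
$$
Since $\bar g\in M_L$, the entry $\bar g_{ij}$ vanishes unless $\chi_j-\chi_i\in\Z\Phi_L$. It follows that $(\sigma g-g)/b$ lies in $R_y$ and has reduction $\bar gH-H\bar g$. Multiplying by $g^{-1}$, we obtain
\begin{equation}\label{firstorder}
\overline{(c_\sigma-1)/b}=H-\bar g^{-1}H\bar g\ .
\end{equation}
Now $c_\sigma$ fixes $y+\lambda$. If $(\chi_j-\chi_i)(\lambda)>s$, then (\ref{matrix}) shows that the entry $(i,j)$ of $(c_\sigma-1)/b$ has valuation greater than $(\chi_j-\chi_i)(y)$. Its reduction is therefore zero. This means that the left side of (\ref{firstorder}) has no components of $\lambda$-weight less than $-s$. Since $H$ has weight $0$, we get $\Ad(\bar g)^{-1}H\in\fg_{\lambda\geq-s}$, i.e.\ $\bar g\lambda\in C_s$.

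By (\ref{criterion}), we have $(\bar g\lambda,\eta)\leq0$ for all $\eta\in C_0$. The distance from $\bar g\lambda$ to $C_0$ is therefore $|\lambda|$, and Proposition \ref{maximum} gives $|\lambda|\leq s\cdot r(G)$.
\end{proof}\begin{proof}[End of the proof of Theorem B]
For a), Lemma \ref{slemma} a) and Proposition \ref{reduction} allow us to assume that $G$ is split, that $k$ is algebraically closed, and that $\Gamma$ is a $p$-group. Choose a tower
$$
K=L_0\subset L_1\subset\cdots\subset L_n=L
$$
of Galois extensions of $K$, with each step of degree $p$. Start with $x_n\in\B(L)^\Gamma$, and let $x_{i-1}$ be the point of $\B(L_{i-1})$ nearest to $x_i$. By uniqueness of nearest points, all the $x_i$ are fixed by $\Gamma$. By Theorem \ref{cyclic} and Lemma \ref{slemma} c), the distance between $x_i$ and $x_{i-1}$ is at most $r(G)\,\delta(L_i/L_{i-1})/(p-1)$. Summing over $i$ gives a).

Part b) was proved in \S\ref{construction}. In the situation of c), the wild inertia group has order $1$ or $p$. Lemma \ref{slemma} a) and c) then give $\delta(L/K)=(p-1)\,s(L/K)$, so the two bounds coincide.
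\end{proof}

\begin{Remark}
a) A tame extension of $K$ does not change $s(L/K)$ or $\delta(L/K)$. Hence the equalities in Theorems A and B hold, with the same constants, for every tamely ramified $G$ after a tame base change.

b) The results also apply to groups whose wild ramification comes from a restriction of scalars. Let $G={\rm Res}_{F/K}G'$, where $F\subset L$ and $G'$ splits over a tame extension of $F$. The building of $G$ over $L$ is a product indexed by the embeddings of $F$. Projection to one factor identifies $\B(K)\subset\B(L)^\Gamma$ with the corresponding pair for $G'$ and $L/F$. For $p\geq5$, every adjoint group which splits over $L$ is a product of groups of this form.
\end{Remark}

\part{}

\section{Discriminants of hypersurfaces}

We end with an illustration. Let $K$ be a finite extension of $\Q_p$, with $p$ arbitrary, and let $F$ be a form of degree $d\geq2$ in $n\geq2$ variables over $K$. A {\it model} of $F$ over an extension $E$ of $K$ is a form with coefficients in $\OO_E$ which is obtained from $F$ by the action of ${\rm GL}_n(E)\times E^\times$. Recall that the discriminant is an ${\rm SL}_n$-invariant of degree $N=n(d-1)^{n-1}$.

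\begin{prop}
Suppose that $F$ has a model with unit discriminant over some finite extension of $K$. Then $F$ has a model $F'$ over $K$ with
$$
v(\disc\,F')\leq Nd\Big(\frac{(n-1)\,v(p)}{2(p-1)}+v(\pi)\Big)\ .
$$
\end{prop}

\begin{proof}
Let $G={\rm SL}_n$ act on the module of forms of degree $d$. The norms $v_y$ of \S\ref{notations} extend equivariantly to all points of the building. The function $\phi(x)=v_x(F)$ is continuous, concave and Galois invariant.

By hypothesis, there are a finite Galois extension $L/K$ and a point $x_0\in\B(L)$ with $\phi(x_0)=v(\disc\,F)/N$. The circumcenter $x$ of the orbit $\Gamma x_0$ lies in the closed convex hull of this orbit. Hence $x$ is a fixed point with $\phi(x)\geq\phi(x_0)$. On $\Pi$, the weights of our representation are bounded in absolute value by $d(n-1)/2$. By Theorem A a) and Le Borgne's bound $s(L/K)\leq v(p)/(p-1)$, we obtain
$$
\phi(\pr(x))\geq\phi(x_0)-\frac{d(n-1)\,v(p)}{2(p-1)}\ .
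$$
Let $y$ be a vertex of a closed alcove of $\B(K)$ containing $\pr(x)$. Then $\phi(y)\geq\phi(\pr(x))-d\,v(\pi)$. The vertex $y$ is the class of a lattice in $K^n$. Write $F$ in a basis of this lattice and scale it to a primitive integral form $F'$. Then $v(\disc\,F')=v(\disc\,F)-N\phi(y)$, and the estimate follows.
\end{proof}

\end{document}
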